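\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Diff}{Diff}

\title{Completeness of electromagnetic quasinormal modes\\ in dielectric bodies of generic shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the quasinormal modes of a homogeneous lossless dielectric body are complete inside the body, for the full three-dimensional Maxwell equations. We prove that they are, for every contrast and for a residual set of $C^m$ shapes, $1\le m\le\infty$, with no assumption of convexity, symmetry or topology. We first use the Helmholtz decomposition of the volume integral operator to show that small corrugations of the boundary act as anisotropic point scatterers. We then combine this with reciprocity to bound the Green's tensor on large circles in the complex frequency plane. For generic shapes, all resonances are simple and the modes span exactly the orthogonal complement of the static nonradiating sources. For finite $m$, the pole expansions of the Green's tensor and of the time evolution converge along a sequence of radii. A cubic lower bound for the number of resonances along such a sequence is also obtained.
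\end{abstract}

\section{Introduction}
This work concerns the expansion of electromagnetic fields in the quasinormal modes of a dielectric body in free space. A quasinormal mode, or resonant state, is an outgoing solution of the source-free Maxwell equations at a complex frequency. Ever since Baum's singularity expansion method \cite{Baum}, these modes have been used much like the eigenfunctions of a closed cavity. The Green's tensor inside the resonator is written as a sum over its poles, and a large part of the modal theory of nanophotonics rests on this formula \cite{DLM,Lal}. Since the problem is not selfadjoint, the formula needs a proof. One has to control the Green's tensor on large circles in the frequency plane, and on the lower half of such a circle the free Green's tensor is exponentially large.

Completeness inside the resonator is classical for slabs \cite{LLY} and spheres \cite{LP}, where the variables separate. For general geometries it is widely assumed, and the review \cite[Section 2.3]{Sau} records the required estimate on large circles as an open problem. In practice one adds the numerical modes of a perfectly matched layer or uses other regularized modes \cite{Sau,TZL}. On the mathematical side, the standard resonance expansions involve the poles near the real axis and leave a remainder \cite{Zw}. The closest results that we know concern scalar equations. Resonances are generically simple for potentials \cite{KZ} and Dirichlet obstacles \cite{Xi}. Their counting function has maximal order of growth for generic potentials \cite{CH}. Weyl laws near the real axis hold for strictly convex transparent obstacles \cite{CPV} and for randomly perturbed semiclassical potentials with strictly convex support \cite{Sj}. We know of no published completeness theorem for a homogeneous dielectric body without spherical symmetry.

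Our starting point is the work of Ammari, Li and Zou \cite{ALZ} on super-resolution in high contrast media. At a fixed real frequency, they use the Helmholtz decomposition to split the strongly singular volume integral operator into an explicit static part, carried by gradient fields, and a compact remainder; see also \cite{CDS}. We use this splitting at complex frequencies and on very small length scales.

There are three main steps. The first is a computation of the effect of small boundary corrugations (Proposition \ref{prop:bump}). To first order, a deformation of the boundary sees the electric field only through $z_1^2+z_2^2+z_3^2$, where $z\in\C^3$ is a weighted trace of the field. This expression vanishes on a whole cone of polarizations, including the tangential circular ones, so first-order perturbation theory cannot control the field. The obstruction has no scalar analogue. We remove it by passing to second order, where the static part of the integral operator supplies the missing anisotropy.

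The second step is a resolvent estimate (Theorem \ref{thm:circle}). For every smooth body and every large $r$, there is a deformation of size at most $1/r$ in $C^m$ after which the interior Green's operator is bounded by a fixed power of $r$ on a whole circle of radius comparable to $r$. The mechanism is reciprocity, which expresses the square of an off-diagonal entry of the Green's matrix through diagonal entries. The same corrugations also split multiple resonances.

The third step gives the main results. Fix any permittivity $n>0$, $n\neq1$, and any smooth reference body. For a residual set of its $C^m$ deformations $D$, the pairs $(E_j,H_j)$ of quasinormal fields are complete among all pairs of divergence-free fields in $D$ with zero flux through each boundary component (Theorem \ref{thm:complete}). No generalized, static or numerical modes are needed. For finite $m$, the pole expansions in frequency and in time converge along a sequence of radii (Theorem \ref{thm:exp}). The number of resonances has a cubic lower bound with an explicit constant along such a sequence (Theorem \ref{thm:count}). These results settle the completeness problem for generic shapes. They do not decide it for a prescribed shape.

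Several tools are borrowed. Averaging over rank-one couplings comes from localization theory \cite{AM}. Small random multiplicative perturbations of complex symmetric operators are central in \cite{Sj}. The combination of a crude exponential bound with the maximum principle follows \cite{TZ}, and the scheme for generic simplicity follows \cite{KZ}. That small oscillations create anisotropy at second order is familiar from rough surfaces \cite{Rice} and small-amplitude homogenization \cite{Tar}.

Section \ref{sec:rep} derives a representation of the Green's operator in the lower half-plane. Section \ref{sec:spec} studies boundary deformations, and Section \ref{sec:app} draws the consequences for modal expansions. Auxiliary estimates and one explicit calculation are placed in the appendices.

Throughout, $\la u,v\ra=\int u\cdot v$ is the \emph{bilinear} pairing and $A^\top$ is the corresponding transpose. An operator is called symmetric if $A^\top=A$. Unlabelled norms are $L^2$-norms or operator norms between $L^2$-spaces, and $\chi_D$ is the characteristic function of $D$. A $\C^6$-valued field is regarded as a pair of vector fields. The operators $\ddiv$, $\curl$ and $3\times3$ matrices act on the two members separately.

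\section{The Green's operator at complex frequencies}\label{sec:rep}
In this section we define the resonances and separate the part of the Green's operator that can be large in the lower half-plane.

\subsection{Resonances and shapes}
Fix $n=1+\tau>0$ with $\tau\ne0$. Fix also a nonempty bounded open set $D_0\subset\R^3$ with $C^\infty$ boundary, not necessarily connected, and an open ball $\Omega\supset\overline{D_0}$ centered at the origin. For $1\le m\le\infty$, let $\Diff^m$ be the set of $C^m$ diffeomorphisms of $\R^3$ that equal the identity outside $\Omega$, with the $C^m$ topology. It is an open subset of a complete metric space, hence a Baire space. Its smooth elements are dense, as one sees by dilating and mollifying $\Phi-\mathrm{id}$. Our bodies are the sets $D=\Phi(D_0)$ with $\Phi\in\Diff^m$.

Write $u=(E,H)$, where $H$ is $i$ times the magnetic field. Maxwell's equations with time dependence $e^{-ikt}$ read
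\[
\M u=k\gamma u,\qquad \M(E,H)=(\curl H,\curl E),\qquad \gamma=\diag(\epsilon,\mu).
\]
The body $D$ corresponds to $\gamma_D=\diag(1+\tau\chi_D,1)$. More generally, a \emph{medium} is a measurable, real symmetric, bounded and uniformly positive $\gamma=\diag(\epsilon,\mu)$ such that $V:=\gamma-I$ vanishes outside $\Omega$. The operator $\A=\gamma^{-1}\M$ is selfadjoint in $L^2(\R^3,\gamma\,dx)$. For nonreal $k$ we therefore have the symmetric operator
\begin{equation}\label{eq:R}
R_\gamma(k)=k(\M-k\gamma)^{-1},\qquad \|R_\gamma(k)\|\le C\kappa,\qquad \kappa:=1+|k|+\frac{|k|}{|\im k|}.
\end{equation}
We use the same symbol for its compression to $L^2(\Omega)^6$.

Let $K^k$ be convolution with $e^{ik|x|}/(4\pi|x|)$. On $L^2(\Omega)^6$ define the entire families
\[
T(k)=(k\M+k^2+\nabla\ddiv)K^k,\qquad T^-(k)=(k\M+k^2+\nabla\ddiv)K^{-k}.
\]
The electric block of $T(k)$ is the volume integral operator studied in \cite{ALZ}. Since
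\[
(\M-k)(k\M+k^2+\nabla\ddiv)=-k(\Delta+k^2),
\]
we have $T(k)=R_I(k)$ for $\im k>0$ and $T^-(k)=R_I(k)$ for $\im k<0$.

Let $P$ be the orthogonal projection of $L^2(\R^3)^6$ onto pairs of gradients. Then $T(0)$ is the compression of $-P$, and $T(k)-T(0)$ is compact (see Appendix \ref{app:B}). With respect to the Helmholtz decomposition, $I+PV$ is triangular with diagonal entries $P\gamma P$ and $I$. Hence $I-T(0)V$ is invertible, with a bound depending only on the upper and lower bounds of $\gamma$. By analytic Fredholm theory, the Lippmann--Schwinger formula
\[
\G_\gamma(k)=(I-T(k)V)^{-1}T(k)
\]
defines a meromorphic family on $\C$ that is holomorphic at $0$. It equals $R_\gamma(k)$ for $\im k>0$, so it is symmetric. Its poles are the \emph{resonances}. As $(I-TV)^{-1}=I+\G_\gamma V$, they are the points where $u=T(k)Vu$ has a nonzero solution, called a \emph{quasinormal mode}. Our main object is the interior Green's operator
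\[
G_D(k)=\chi_D\G_{\gamma_D}(k)\chi_D .
\]

We use the following facts from \cite{GS}. Let a holomorphic family of Fredholm operators on a domain be invertible at some point. Then each point of noninvertibility has a finite positive multiplicity. This multiplicity is one exactly when the inverse has a first-order pole there with a residue of rank one. The total multiplicity inside a circle on which the family is invertible is unchanged by sufficiently small holomorphic perturbations.

A resonance $k_j$ is \emph{simple} if it has multiplicity one for $I-TV$. Equivalently, $\G_\gamma$ has a first-order pole there with a residue of rank one. By symmetry, the mode $u_j$ can then be normalized so that
\begin{equation}\label{eq:res}
\G_\gamma(k)f-\frac{k_j\la f,u_j\ra}{k_j-k}\,u_j\quad\text{is holomorphic at }k_j\text{ for every }f.
\end{equation}

If $D$ is smooth, all its resonances satisfy $\im k<0$. Indeed, a mode with real $k\ne0$ is radiating and has zero energy flux. By Rellich's lemma it vanishes in the unbounded component of $\R^3\setminus\overline D$. Holmgren's theorem then carries this across each component of $\partial D$ in turn, as in \cite[Theorem 3.2]{ALZ}.

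To compare shapes, put
\[
\Phi^*u=(D\Phi)^\top u\circ\Phi,\qquad g_\Phi=\det(D\Phi)\,(D\Phi)^{-1}(D\Phi)^{-\top}.
\]
The transformation rule for the curl \cite[Section 3.9]{Monk} gives $\la\M\Phi^*u,\Phi^*v\ra=\la\M u,v\ra$, and $g_\Phi^{1/2}\Phi^*$ is a real unitary operator. Consequently, first for $\im k>0$ and then by continuation,
\begin{equation}\label{eq:pull}
\G_{g_\Phi\gamma_D}=\Phi^*\G_{\gamma_{\Phi(D)}}(\Phi^*)^\top,\qquad\text{so that}\qquad
\|G_{\Phi(D)}\|=\|g_\Phi^{1/2}\chi_D\G_{g_\Phi\gamma_D}\chi_Dg_\Phi^{1/2}\|.
\end{equation}
Thus the body $\Phi(D)$ and the medium $g_\Phi\gamma_D$ have the same resonances and the same simple resonances. The map $\Phi\mapsto g_\Phi\in L^\infty$ is continuous on $\Diff^m$.

\subsection{Reduction to the unit sphere}
For a tangential field $a\in L^2_T(S^2)$, define
\[
\HH a(x)=\int_{S^2}e^{ikx\cdot\omega}\big(a(\omega),\,i\omega\times a(\omega)\big)\,d\omega,\qquad Ja(\omega)=a(-\omega).
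\]
Then $\M\HH a=k\HH a$. The kernel of $K^k-K^{-k}$ is $\frac{ik}{8\pi^2}\int_{S^2}e^{ik\omega\cdot(x-y)}d\omega$. Differentiating under the integral sign gives
\begin{equation}\label{eq:jump}
T(k)=T^-(k)+c_k\HH J\HH^\top,\qquad c_k=\frac{ik^3}{8\pi^2}.
\end{equation}
For $\im k<0$ we have $(I-T^-V)^{-1}=I+R_\gamma V$, and we set
\[
U_\gamma=(I+R_\gamma V)\HH,\qquad S_\gamma=c_k^{-1}J-\HH^\top VU_\gamma .
\]
The field $u=U_\gamma a$ solves $\M u=k\gamma u$. The family $S_\gamma(k)$ is holomorphic, symmetric and Fredholm of index zero. By \eqref{eq:jump}, the equation $u=T(Vu+f)$ is equivalent to
\[
u=R_\gamma f+U_\gamma a,\qquad a=c_kJ\HH^\top(Vu+f).
\]
Substituting the first equation into the second gives $S_\gamma a=U_\gamma^\top f$. When $f=0$, we have $u=0$ if and only if $a=0$.

Now let $\gamma'=\gamma+W$ be a second medium, and mark its operators by a prime. From $\HH=(I-T^-V)U=(I-T^-V')U'$ we get $U'=U+R'WU$. Since $\HH^\top VU=U^\top V\HH$, we also get
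\[
S-S'=U^\top(I-VT^-)V'U'-U^\top V(I-T^-V')U'=U^\top WU'.
\]
This proves the following representation.

\begin{theorem}\label{thm:rep}
A point $k$ with $\im k<0$ is a resonance of $\gamma$ if and only if $S_\gamma(k)$ is not invertible. At all other points of the lower half-plane,
\begin{equation}\label{eq:rep}
\G_\gamma=R_\gamma+U_\gamma S_\gamma^{-1}U_\gamma^\top .
\end{equation}
For two media $\gamma$ and $\gamma'=\gamma+W$,
\begin{equation}\label{eq:diff}
U'=U+R'WU,\qquad S-S'=U^\top(W+WR'W)U .
\end{equation}
\end{theorem}

\section{Spectral analysis under boundary deformations}\label{sec:spec}
In the first two subsections, $m$ is finite, $D$ is a fixed smooth body with $\overline D\subset\Omega$, and $\gamma=\gamma_D$. We drop the subscript $\gamma$. Piecewise norms are taken separately on the two sides of $\partial D$.

\subsection{Corrugations as anisotropic point scatterers}
For $x\in\partial D$, choose a smooth chart $\Psi_x$ on a fixed ball about $0$ in which $D$ is given by $y_3<0$. We require that $\Psi_x(0)=x$ and that $D\Psi_x(0)$ is a rotation. Its columns are two tangent vectors $\mathbf e_1,\mathbf e_2$ and the exterior normal $\nu$. Graph charts have these properties, with bounds uniform in $x$. Using traces from inside $D$, put
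\[
z_x(u)=\big(E\cdot\mathbf e_1,\ E\cdot\mathbf e_2,\ \sqrt n\,E\cdot\nu\big)(x).
\]
Given $x_1,\dots,x_N\in\partial D$, define the sampling operator
\[
L=L(k):L_T^2(S^2)\to\C^{3N},\qquad La=\big(z_{x_j}(Ua)\big)_{j=1}^N .
\]
It is bounded by Lemma \ref{lem:reg}.

\begin{proposition}\label{prop:bump}
There are a nondegenerate closed cube $\mathcal Q\subset\R^3$, with sides parallel to the axes, and constants $C,\ell_0>0$ with the following property. Let $0<\ell<\ell_0$, let $x_1,\dots,x_N\in\partial D$ have mutual distances at least $\ell^{1/4}$, and let $t\in\mathcal Q^N$. Then there is $\Theta\in\Diff^\infty$ with $\|\Theta-\mathrm{id}\|_{C^m}\le C\ell$, equal to the identity outside the $C\ell$-neighborhood of $\partial D$, such that the medium $\gamma'=g_\Theta\gamma$ satisfies
\begin{equation}\label{eq:bump}
\big|\big\la\big(S-S'-\beta L^\top\diag(t)L\big)a,b\big\ra\big|\le C\beta\,\ell^{1/4}N^2\kappa^2\,[Ua]\,[Ub]
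\end{equation}
for all $\im k<0$ and all $a,b$. Here $\beta=\ell^{2m+3}$, and $[\,\cdot\,]$ is the piecewise $C^{m+1}$-norm on that neighborhood.
\end{proposition}

\begin{proof}
Put $p=m+1$ and $\delta=\ell^m$, so that $\beta=\delta^2\ell^3$. Fix a radial function $0\le\phi_0\in C_c^\infty(B(0,1))$ with $\phi_0(0)>0$. In the chart $\Psi=\Psi_{x_j}$, define $\Theta$ by
\[
\theta(y)=y+\big(0,0,\ell\phi(y/\ell)\big),\qquad \phi=\delta\psi+\delta^2s_0\phi_0,\qquad
\psi=s_1\partial_1^p\phi_0+s_2\partial_2^{p+1}\phi_0 .
\]
The real parameters $s_0,s_1,s_2$ depend on $j$ and range over a fixed bounded set, chosen in Step 4. Elsewhere let $\Theta$ be the identity. Then $\|\Theta-\mathrm{id}\|_{C^m}\le C\ell$. Moreover, $W=\gamma'-\gamma$ is $O(\delta)$ and is supported in a set of measure $O(N\ell^3)$.

Let $u=Ua$ and $v=Ub$, with $[u],[v]\le1$. Then $\|Wu\|,\|Wv\|\le C(N\beta)^{1/2}$. By \eqref{eq:diff}, we must evaluate $\la Wu,v\ra+\la R'Wu,Wv\ra$.

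\emph{Step 1: only the static part of $R'$ matters.} We have $\|R'-R\|=\|RWR'\|\le C\kappa^2\delta$. Let $\Pi=(P\gamma P)^{-1}P$, so that $\Pi f$ is the gradient field with $\ddiv(\gamma\Pi f-f)=0$. Since $\M$ annihilates gradients, $R\gamma\Pi f=-\Pi f$. Hence $w=(R+\Pi)f=R(f-\gamma\Pi f)$ satisfies
\[
\ddiv\gamma w=0,\qquad \|w\|+\|\M w\|\le C\kappa^2\|f\|.
\]
Lemma \ref{lem:reg} and Sobolev's inequality give $\|w\|_{L^6}\le C\kappa^2\|f\|$. H\"older's inequality gives $\|Wv\|_{L^{6/5}}\le CN^{1/3}\ell\|Wv\|$. Therefore
\begin{equation}\label{eq:static}
\la R'Wu,Wv\ra=-\la\Pi Wu,Wv\ra+O(N^2\kappa^2\beta\ell).
\end{equation}
Both $\la Wu,v\ra$ and $\la\Pi Wu,Wv\ra$ are sums of an electric and a magnetic term. We compute the electric term, and from now on $u,v$ denote the electric fields. The magnetic term is the case $n=1$ of the same computation.

\emph{Step 2: the term $\la Wu,v\ra$.} Pull everything back by $\Psi$. The two permittivities become $\epsilon g_\Psi$ and $\epsilon g_{\Psi\circ\theta}$. Here $\epsilon=n$ for $y_3<0$, $\epsilon=1$ for $y_3>0$, and $g_\Psi=I+O(|y|)$. The matrix $g_{\Psi\circ\theta}(y)$ is a smooth function of the three arguments $y$, $\ell\phi(y/\ell)$ and $(\nabla\phi)(y/\ell)$. Expand it to second order in the last two, with remainder $O(\delta^3)$. When the first two arguments are set to zero, the linear and quadratic terms of $W$ are
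\begin{equation}\label{eq:W12}
\begin{aligned}
W_1[\phi]u\cdot v&=\epsilon\,(\partial_3\phi\;u\cdot v-u_3\,v\cdot\nabla\phi-v_3\,u\cdot\nabla\phi),\\
W_2[\phi]u\cdot v&=\epsilon\,u_3v_3|\nabla\phi|^2 .
\end{aligned}
\end{equation}
In the term that is linear in $\delta\psi$, we keep the exact coefficients and integrate by parts $p$ times in $y_1$ or $y_2$. No interface terms arise, and this term contributes $O(\delta\ell^{3+p})=O(\beta\ell)$.

The other terms of $W$ are $O(\delta^2)$. In them we freeze the coefficients and replace $u,v$ by the piecewise constant fields $u^0,v^0$ given by their one-sided limits at $0$. This costs $O(\beta\ell)$ for each $j$. Thus
\begin{equation}\label{eq:first}
\la Wu,v\ra=\beta\sum_j\int_{\R^3}\big(s_0W_1[\phi_0]+W_2[\psi]\big)u^0\cdot v^0\,dy+O(N\beta\ell).
\end{equation}

\emph{Step 3: the term $\la\Pi Wu,Wv\ra$.} For each $j$, let $\varphi_u\in\dot H^1(\R^3)\subset L^6(\R^3)$ solve
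\begin{equation}\label{eq:flat}
\int\epsilon\nabla\varphi_u\cdot\nabla\eta=\int W_1[\psi]u^0\cdot\nabla\eta\qquad\text{for all }\eta\in\dot H^1(\R^3).
\end{equation}
Let $y^*=(y_1,y_2,-y_3)$, and consider $\varphi_u(y)+n\varphi_u(y^*)$ and $\varphi_u(y)-\varphi_u(y^*)$ on $\{y_3>0,\ |y|>1\}$. They extend by even and odd reflection, respectively, to harmonic functions in $|y|>1$. Hence $\varphi_u=O(|y|^{-1})$ and $\nabla\varphi_u=O(|y|^{-2})$.

Take $\zeta\in C_c^\infty(B(0,1))$ equal to $1$ near $0$. By this decay, multiplying $\varphi_u$ by $\zeta(\ell^{1/2}y)$ changes its gradient by $O(\ell^{1/4})$ in $L^2$. Let $\tilde\varphi_u$ equal $\delta\ell\,\varphi_u(y/\ell)\zeta(y/\ell^{1/2})$ in each chart, and zero elsewhere. The $N$ pieces have disjoint supports. We claim that
\begin{equation}\label{eq:resid}
|\la\epsilon\nabla\tilde\varphi_u-Wu,\nabla\eta\ra|\le C(N\beta)^{1/2}\ell^{1/4}\|\nabla\eta\|\qquad\text{for all }\eta\in\dot H^1(\R^3).
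\end{equation}
To see this, work in one chart on $B(0,\ell^{1/2})$. There $g_\Psi=I+O(\ell^{1/2})$, and $Wu$ differs from $\delta(W_1[\psi]u^0)(y/\ell)$ by $O(\beta^{1/2}\ell)$ in $L^2$. Extend $\eta\circ\Psi$, minus its mean, from this ball to $\R^3$ with comparable Dirichlet energy. By scaling, the constant is independent of $\ell$. The rescaled equation \eqref{eq:flat} then bounds the contribution of this chart by $C\beta^{1/2}\ell^{1/4}$ times the $L^2$-norm of $\nabla\eta$ on the image of the ball. Summation gives \eqref{eq:resid}.

By coercivity, $\|\Pi Wu-\nabla\tilde\varphi_u\|\le C(N\beta)^{1/2}\ell^{1/4}$. Since $\la\Pi Wu,Wv\ra=\la\epsilon\Pi Wu,\Pi Wv\ra$, we obtain
\begin{equation}\label{eq:second}
\la\Pi Wu,Wv\ra=\beta\sum_j\int\epsilon\nabla\varphi_u\cdot\nabla\varphi_v\,dy+O(N\beta\ell^{1/4}).
\end{equation}

\emph{Step 4: the limiting form.} By the transmission conditions, $u^0=(e,d/\epsilon)$ with $e\in\C^2$ and $d\in\C$, and $z_{x_j}(u)=(e,d/\sqrt n)$. Lemma \ref{lem:flat} shows that the $j$th integral in \eqref{eq:first} minus the $j$th integral in \eqref{eq:second} equals $\diag(t_j)z_{x_j}(u)\cdot z_{x_j}(v)$, where
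\begin{equation}\label{eq:t}
t_j=\tau c_0s_0\,(1,1,1)+\tau^2c_1s_1^2\,(-\alpha_1,\alpha_1-1,1)+\tau^2c_2s_2^2\,(\alpha_2-1,-\alpha_2,1).
\end{equation}
Here $c_0,c_1,c_2>0$ and $\alpha_1,\alpha_2>1/2$. In particular, the magnetic term, for which $\tau=0$, does not contribute.

The last two vectors in \eqref{eq:t} are orthogonal to $(1,1,1)$. They are not proportional, because $\alpha_1+\alpha_2\neq1$. So the three vectors form a basis of $\R^3$, and the image of $\{|s_0|,|s_1|,|s_2|\le1\}$ contains a cube $\mathcal Q$. Combining \eqref{eq:static}, \eqref{eq:first} and \eqref{eq:second} proves \eqref{eq:bump}.
\end{proof}

\subsection{A resolvent estimate on large circles}
Proposition \ref{prop:bump} provides $3N$ independent rank-one couplings. The next lemma shows what they achieve in a reciprocal system. Its bound does not depend on the size of $X$.

\begin{lemma}\label{lem:avg}
Let $X$ be a complex symmetric matrix. Let $t$ be a vector with independent entries, each uniformly distributed on a real interval of length $b$. Then $X_t=(I-X\diag t)^{-1}X$ exists almost surely, and for all $i,j$ and $\lambda\ge1$,
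\[
\operatorname{Prob}\big(|(X_t)_{ij}|>2\lambda\big)\le \frac{6}{b\lambda}.
\]
\end{lemma}

\begin{proof}
The polynomial $\det(I-X\diag t)$ is not identically zero, so $X_t$ exists almost surely. It is symmetric. Let $Y=X_t$, and let $Y'$ be obtained by replacing $t_i$ with $t_i+s$. The resolvent identity reads
\begin{equation}\label{eq:rank1}
Y'_{jl}=Y_{jl}+sY_{ji}Y'_{il}.
\end{equation}
In particular $Y'_{ii}=Y_{ii}/(1-sY_{ii})$. So, as a function of $t_i$, the entry $Y_{ii}$ is either zero or of the form $1/(\zeta-t_i)$. Hence $\operatorname{Prob}(|Y_{ii}|>\lambda)\le2/(b\lambda)$.

Now take $s=1$. The same bound holds for the diagonal entries of $Y'$. By \eqref{eq:rank1}, $Y'_{ij}(1-Y_{ii})=Y_{ij}$ and $Y'_{jj}-Y_{jj}=Y_{ji}Y'_{ij}$. Symmetry therefore gives
\[
Y_{ij}^2=(Y'_{jj}-Y_{jj})(1-Y_{ii}).
\]
Outside an event of probability at most $6/(b\lambda)$, the right side has modulus at most $4\lambda^2$.
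\end{proof}

\begin{theorem}\label{thm:circle}
For each finite $m$ there is $M\ge1$ with the following property. For every smooth $D$ with $\overline D\subset\Omega$ and every sufficiently large $r$, there are $\Theta\in\Diff^\infty$ with $\|\Theta-\mathrm{id}\|_{C^m}\le1/r$ and $\varrho\in[r,2r]$ such that $\Theta(D)$ has no resonance of modulus $\varrho$ and
\[
\max_{|k|=\varrho}\|G_{\Theta(D)}(k)\|<\varrho^M .
\]
\end{theorem}

\begin{proof}
In this proof, the exponents in expressions $r^C$ depend only on $m$. Constants depending on $D$, $n$ and $\Omega$ are absorbed by taking $r$ large. In Steps 1 and 2, $k$ lies in
\[
\Sigma=\{|k|\le3r,\ \im k\le-r^{-54}\},
\]
so that $\kappa\le r^C$. We use the norms
\[
\|a\|_*=\|\HH a\|_{L^2(D)}+e^{-r^2}\|a\|,\qquad \|y\|^*=\sup_{\|a\|_*\le1}|\la y,a\ra| .
\]
They satisfy $\|a\|_*\le e^{O(r)}\|a\|$ and $\|y\|\le e^{O(r)}\|y\|^*$. Let $D_r$ be the $r^{-4}$-neighborhood of $D$. Lemmas \ref{lem:reg} and \ref{lem:markov} and Sobolev's embedding give the piecewise estimate
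\begin{equation}\label{eq:bern}
\|Ua\|_{C^{m+1}(D_r)}\le r^C\|a\|_* .
\end{equation}

\emph{Step 1: finitely many samples control the field.} Let $u=(E,H)=Ua$. Integration by parts gives
\begin{equation}\label{eq:poynting}
\im k\int_D\gamma u\cdot\bar u=\im\int_{\partial D}(\nu\times E)\cdot\bar H .
\end{equation}
Also $\HH a=u-T^-Vu$, so $\|\HH a\|_{L^2(D)}\le r^C\|u\|_{L^2(D)}$. Let $x_1,\dots,x_N$ be a maximal $\rho$-separated subset of $\partial D$. By \eqref{eq:bern} and \eqref{eq:poynting},
\[
\|\HH a\|^2_{L^2(D)}\le r^{C}\|E\|_{L^\infty(\partial D)}\|a\|_*\le r^{C_1}\big(|La|+\rho\|a\|_*\big)\|a\|_* ,
\]
with $C_1$ independent of $\rho$. Take $\rho=r^{-C_1-1}$. Then $N\le r^C$ and
\begin{equation}\label{eq:sample}
|La|\le r^C\|a\|_*,\qquad \|a\|_*\le r^C|La|+4e^{-r^2}\|a\|.
\end{equation}

\emph{Step 2: inversion.} For $0<\beta\le1$ and $t\in\mathcal Q^N$, put $S_t=S-\beta L^\top\diag(t)L$. By \eqref{eq:bern} and \eqref{eq:sample}, $\|(S_t-c_k^{-1}J)a\|\le e^{O(r)}\|a\|_*$. Hence $\|a\|\le e^{O(r)}(\|S_ta\|^*+\|a\|_*)$. Inserting this into \eqref{eq:sample} gives
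\begin{equation}\label{eq:apriori}
\|a\|_*\le r^C|La|+\|S_ta\|^* .
\end{equation}
Suppose that
\begin{equation}\label{eq:good}
S_t\text{ is invertible}\qquad\text{and}\qquad\|\beta LS_t^{-1}L^\top\|\le6N^3r^{56}.
\end{equation}
Apply \eqref{eq:apriori} to $a=S_t^{-1}L^\top\xi$. As $\|L^\top\xi\|^*\le r^C|\xi|$, we find $\|S_t^{-1}L^\top\xi\|_*\le r^C\beta^{-1}|\xi|$. Since $S_t$ is symmetric, transposition gives $|LS_t^{-1}y|\le r^C\beta^{-1}\|y\|^*$. Applying \eqref{eq:apriori} again, now to $a=S_t^{-1}y$, we obtain
\begin{equation}\label{eq:inv}
\|S_t^{-1}y\|_*\le r^{C_2}\beta^{-1}\|y\|^* .
\end{equation}
Let $\ell\le\min(r^{-5},\rho^4)$ and $\beta=\ell^{2m+3}$, and take $\Theta$ and $\gamma'$ from Proposition \ref{prop:bump}. By \eqref{eq:bump} and \eqref{eq:bern},
\[
\|(S'-S_t)a\|^*\le r^{C_3}\ell^{1/4}\beta\|a\|_* .
\]
The exponents $C_2$ and $C_3$ do not depend on $\ell$ or $t$. We now fix $\ell=r^{-C_4}$, with $C_4$ so large that the preceding restrictions hold and $r^{C_2+C_3}\ell^{1/4}\le1/2$. A Neumann series shows that $S'$ is invertible and satisfies \eqref{eq:inv} with an extra factor $2$.

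By \eqref{eq:diff} and \eqref{eq:bern}, $\|\chi_DU'a\|\le r^C\|a\|_*$. Since $\beta$ is now a fixed power of $r$, \eqref{eq:rep} shows that \eqref{eq:good} implies
\begin{equation}\label{eq:most}
\|\chi_D\G_{\gamma'}(k)\chi_D\|\le r^{C_5}.
\end{equation}

\emph{Step 3: choice of $t$.} Let $k\in\Sigma$ not be one of the finitely many resonances of $D$ in $\Sigma$. The matrix $X=\beta LS^{-1}L^\top$ is symmetric. The operator $S_t$ is invertible exactly when $I-X\diag t$ is, and then $\beta LS_t^{-1}L^\top=X_t$.

Take $t$ uniformly distributed in $\mathcal Q^N$. Apply Lemma \ref{lem:avg} with $\lambda=N^2r^{56}$ to each of the $9N^2$ entries. It shows that \eqref{eq:good} fails with probability $O(r^{-56})$. By Fubini's theorem, there is a single $t$ for which \eqref{eq:good} fails only on a subset of $\Sigma$ of area $O(r^{-54})$. Fix this $t$.

For $|k|\le3r$ and $\im k\ge r^{-54}$, the bound \eqref{eq:most} follows from \eqref{eq:R}, after increasing $C_5$. The remaining strip has area $O(r^{-53})$. So \eqref{eq:most} holds on the disc $|k|\le3r$ outside a set of area at most $r^{-52}$.

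\emph{Step 4: removal of the exceptional set.} By Lemma \ref{lem:rough}, there is $\varrho\in[r,2r]$ such that $\G_{\gamma'}$ is holomorphic and bounded by $\exp(r^{17})$ on $\big||k|-\varrho\big|\le r^{-17}$. The function $\log\|\chi_D\G_{\gamma'}\chi_D\|$ is subharmonic there. For $|k|=\varrho$, average it over the disc of radius $r^{-17}$ about $k$:
\[
\log\|\chi_D\G_{\gamma'}(k)\chi_D\|\le C_5\log r+\frac{r^{17}\,r^{-52}}{\pi r^{-34}}\le C_5\log r+1 .
\]
By \eqref{eq:pull}, the theorem holds with $M=C_5+1$.
\end{proof}

\subsection{Simplicity and genericity}
We next use Proposition \ref{prop:bump} near a fixed frequency.

\begin{lemma}\label{lem:split}
Let $k_0$ be a resonance of a smooth body $D$, and let $m<\infty$. There are $\Theta\in\Diff^\infty$, arbitrarily close to the identity in $C^m$, for which $\Theta(D)$ has a simple resonance arbitrarily close to $k_0$.
\end{lemma}

\begin{proof}
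Recall that $\im k_0<0$. Let $Z(k-k_0)^{-q}$ be the leading term of the Laurent series of $S(k)^{-1}$. The operator $Z\ne0$ is symmetric, and its range lies in the finite-dimensional space $\ker S(k_0)$.

Suppose that $a$ belongs to this kernel and that the electric part of $Ua$ vanishes on $\partial D$. Then $Ua=0$ in $D$ by \eqref{eq:poynting}, and so $a=c_{k_0}J\HH^\top VUa=0$. We can therefore choose finitely many points $x_j$ for which $L=L(k_0)$ is injective on $\ker S(k_0)$. Then $X=LZL^\top$ is a nonzero symmetric matrix.

Let $\mathcal T$ be the set of $t\in\C^{3N}$ for which $X\diag t$ has an algebraically simple nonzero eigenvalue. If some $X_{ii}\neq0$, the $i$th unit vector belongs to $\mathcal T$. Otherwise some $X_{ij}\ne0$, and the sum of the $i$th and $j$th unit vectors gives the simple eigenvalues $\pm X_{ij}$. Thus $\mathcal T$ is nonempty, and it is open. It is also constructible, being a projection of a set defined by polynomial equations and inequations. Hence it contains the complement of a proper algebraic subset, and so it meets $\mathcal Q^N$.

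Fix $t\in\mathcal T\cap\mathcal Q^N$, with simple eigenvalue $\lambda\neq0$, and let $\ell\to0$ in Proposition \ref{prop:bump}. For $k=k_0+\beta^{1/q}\zeta$ we obtain
\[
S(k)^{-1}S'(k)\longrightarrow I-\zeta^{-q}ZL^\top\diag(t)L
\]
in norm, locally uniformly in $\zeta\ne0$. At a root of $\zeta^q=\lambda$, the limit has multiplicity one. By \cite{GS}, for small $\ell$ the family $S'$ has a point of multiplicity one, which tends to $k_0$. By Theorem \ref{thm:rep} and \eqref{eq:pull}, it is a simple resonance of $\Theta(D)$.
\end{proof}

The conclusions of this section combine as follows.

\begin{theorem}\label{thm:generic}
Let $1\le m\le\infty$. There is a dense $G_\delta$ subset of $\Diff^m$ such that, for each $\Phi$ in it, the body $D=\Phi(D_0)$ has the following properties.
\begin{itemize}
\item[(i)] All its resonances are simple.
\item[(ii)] There is an unbounded set $\mathcal R\subset(1,\infty)$ such that, for $r\in\mathcal R$, no resonance has modulus $r$ and
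\[
\max_{|k|=r}\|G_D(k)\|\le\begin{cases}r^M,&m<\infty,\\ r^{\log r},&m=\infty.\end{cases}
\]
\end{itemize}
\end{theorem}

\begin{proof}
For $j\in\mathbb N$, let $\mathcal O_j$ be the set of $\Phi$ for which the strict form of the bound in (ii) holds on some resonance-free circle of radius greater than $j$. It is open by \eqref{eq:pull}. It is dense by Theorem \ref{thm:circle}: approximate $\Phi$ by a smooth map, and then replace that map by $\Theta\circ\Phi$. For $m=\infty$ we use in addition that every $C^\infty$ neighborhood contains a $C^{m'}$ neighborhood with $m'$ finite, and that $r^{M(m')}<r^{\log r}$ for large $r$.

Let $\mathcal S_j$ be the set of $\Phi$ for which all resonances in $|k|\le j$ are simple. It is open by \cite{GS}, applied to the family $I-T(k)(g_\Phi\gamma_{D_0}-I)$. To prove density, take a nonempty open set $\mathcal U\subset\Diff^m$. After shrinking $\mathcal U$, there is $\varrho>j$ such that no $\Phi\in\mathcal U$ has a resonance on $|k|=\varrho$, and the total multiplicity in $|k|<\varrho$ is constant on $\mathcal U$.

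Among the smooth $\Phi\in\mathcal U$, choose one with the largest number of distinct resonances in this disc. Every sufficiently close smooth map has at least one resonance near each of them. By maximality it has exactly one, and that resonance has the same multiplicity. Lemma \ref{lem:split} now forces each of these multiplicities to be one. So $\Phi\in\mathcal S_j$.

Baire's theorem, applied to $\bigcap_j(\mathcal O_j\cap\mathcal S_j)$, completes the proof.
\end{proof}

\section{Applications to quasinormal mode expansions}\label{sec:app}
We call a body \emph{generic} if it comes from the set in Theorem \ref{thm:generic}. In this section $D$ is generic and $\gamma=\gamma_D$. We denote its resonances by $k_j$, and by $u_j=(E_j,H_j)$ its modes, normalized by \eqref{eq:res} and restricted to $D$.

\subsection{Completeness}
Let $H_0(\curl0,D)$ be the space of fields in $L^2(D)^3$ whose extension by zero is curl-free. These are the nonradiating sources that belong to the eigenvalue $-1$ in \cite{ALZ}. The orthogonal complement $\mathcal X(D)$ of this space consists of the divergence-free fields with zero flux through each component of $\partial D$; see \cite{ABDG}.

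\begin{theorem}\label{thm:complete}
Let $1\le m\le\infty$. For a generic $C^m$ body $D$, the closed linear span of the modes $(E_j,H_j)$ in $L^2(D)^6$ is exactly $\mathcal X(D)\times\mathcal X(D)$.
\end{theorem}

\begin{proof}
The spaces involved are invariant under complex conjugation. So it suffices to show that $f\in L^2(D)^6$ satisfies $\la f,u_j\ra=0$ for all $j$ if and only if $f\in H_0(\curl0,D)^2$. Since $\gamma$ is constant on $D$, the latter condition means $\A\gamma^{-1}f=0$. If it holds, then $\G_\gamma(k)f=-\gamma^{-1}f$ has no poles, and \eqref{eq:res} gives $\la f,u_j\ra=0$.

Conversely, let $\la f,u_j\ra=0$ for all $j$. Then $F(k)=\la G_D(k)f,\bar f\ra$ is entire. If $\sigma$ is the spectral measure of $\gamma^{-1}f$ for $\A$, then
\[
F(k)=\int_\R\frac{k}{\lambda-k}\,d\sigma(\lambda),\qquad \im k>0.
\]
So $|F|\le\sigma(\R)$ on the ray $i[0,\infty)$. On the plane slit along this ray, the principal branch satisfies $\operatorname{Re}(ik)^{1/3}\ge|k|^{1/3}/2$.

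For $\eta>0$, apply the maximum principle to $F(k)\exp(-\eta(ik)^{1/3})$ on the slit discs with radii in $\mathcal R$. By Theorem \ref{thm:generic}(ii), this function is bounded by $\sigma(\R)$. Letting $\eta\to0$ shows that $F$ is bounded, hence constant. But $F(is)$ tends to $-\sigma(\{0\})$ as $s\downarrow0$ and to $-\sigma(\R)$ as $s\to\infty$. Thus $\sigma$ is concentrated at $0$, that is, $\A\gamma^{-1}f=0$.
\end{proof}

\subsection{Resonance expansions}
The family $\mathcal B(k)=k^{-1}G_D(k)\gamma$ continues the compression of $(\A-k)^{-1}$ to $D$. For $v\in C_c^\infty(D)^6$ and $q\ge1$, the resolvent identity and analytic continuation give
\begin{equation}\label{eq:iter}
\mathcal B(k)v=-\sum_{s=0}^{q-1}k^{-s-1}\A^sv+k^{-q}\mathcal B(k)\A^qv .
\end{equation}
The residue of $\mathcal B(k)v$ is $-\la\gamma v,u_j\ra u_j$ at $k_j$ and $G_D(0)\gamma v$ at $0$. The latter vanishes when $\ddiv v=0$, because then $T(0)\gamma v=0$.

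\begin{theorem}\label{thm:exp}
Let $D$ be a generic $C^m$ body with $m<\infty$, and let $k$ not be a resonance. The following hold as $r\to\infty$ in $\mathcal R$.
\begin{itemize}
\item[(i)] For every integer $q>M$, in the operator norm on $L^2(D)^6$,
\[
G_D(k)=\sum_{s=0}^{q-1}\frac{k^s}{s!}G_D^{(s)}(0)+\sum_{|k_j|<r}\Big(\frac k{k_j}\Big)^q\frac{k_j\la\,\cdot\,,u_j\ra}{k_j-k}\,u_j+O(r^{M-q}).
\]
\item[(ii)] For $f\in C_c^\infty(D)^6$, in $L^2(D)^6$,
\[
G_D(k)f=G_D(0)f+\sum_{|k_j|<r}\frac{k\la f,u_j\ra}{k_j-k}\,u_j+O(r^{-\infty}).
\]
The static term $G_D(0)f$ vanishes if $\ddiv f=0$.
\item[(iii)] For divergence-free $v\in C_c^\infty(D)^6$, the solution of the time-dependent Maxwell equations with initial value $v$ satisfies
\[
\chi_De^{-it\A}v=\sum_{|k_j|<r}e^{-ik_jt}\la\gamma v,u_j\ra u_j+O(r^{-\infty})
\]
in $L^2(D)^6$, uniformly for $t$ in compact subsets of $[0,\infty)$.
\end{itemize}
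\end{theorem}

\begin{proof}
For (i), integrate $(k/z)^qG_D(z)/(z-k)$ over $|z|=r$ and use the residue theorem.

For (ii), we may assume $k\ne0$. Integrate $\mathcal B(z)v/(z-k)$ over the same circle, with $v=\gamma^{-1}f$. The finite sum in \eqref{eq:iter} contributes zero to the integral. The last term contributes $O(r^{M-q})$, and $q$ is arbitrary.

For (iii), the spectral theorem gives, for $t\ge0$ and $q\ge2$,
\[
\chi_De^{-it\A}v=\sum_{s=0}^{q-1}\frac{(-it\A)^s}{s!}v+\frac1{2\pi i}\int_{\R+i}e^{-izt}z^{-q}\mathcal B(z)\A^qv\,dz .
\]
Cut the line at the circle $|z|=r$ and close it by the lower arc. The two tails and the arc contribute $O(e^tr^{M-q})$. By \eqref{eq:iter}, the residue at $0$ cancels the finite sum, and the residues at the $k_j$ give the stated series.
\end{proof}

The total field produced in $D$ by an incident wave $u^{\rm in}$ is $u^{\rm in}+G_D(k)Vu^{\rm in}$. Part (i) therefore also expands the scattered field inside the body.

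\subsection{The number of resonances}
A quantitative form of completeness bounds the number of modes from below.

\begin{theorem}\label{thm:count}
Let $1\le m\le\infty$. For a generic $C^m$ body $D$,
\[
\liminf_{\mathcal R\ni r\to\infty}\ \frac{\#\{j:|k_j|<r\}}{r^3}\ \ge\ \frac{2n^{3/2}|D|}{3\pi^2}.
\]
\end{theorem}

\begin{proof}
Integrate \eqref{eq:iter} over $|k|=r$, with $r\in\mathcal R$ large. For divergence-free $v\in C_c^\infty(D)^6$ this gives
\begin{equation}\label{eq:quant}
\Big\|v-\sum_{|k_j|<r}\la\gamma v,u_j\ra u_j\Big\|\le Cr^{\log r}\,r^{-q}\|\A^qv\|,
\end{equation}
with $C$ independent of $q$. Take $q=\lceil r^{1/4}\rceil$.

Fix $0<\vartheta<1$ and finitely many disjoint closed cubes $Q_l\subset D$. Choose Gevrey cutoffs $\zeta_l\in C_c^\infty(D)$ with disjoint supports, equal to $1$ near $Q_l$, such that $|\hat\zeta_l(\xi)|\le Ce^{-c|\xi|^{1/2}}$. Put $\Lambda=\vartheta\sqrt n\,r$. Consider the fields
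\[
v=\sum_l\curl(\zeta_lw_l),
\]
where $w_l$ is a divergence-free, $\C^6$-valued, $Q_l$-periodic trigonometric polynomial with frequencies $0<|\xi|\le\Lambda$. We have $\|v\|\ge c\sum_l\|w_l\|_{L^2(Q_l)}$. Each frequency carries four polarizations, so these fields form a space of dimension
\[
(1+o(1))\,\frac{2\Lambda^3}{3\pi^2}\sum_l|Q_l| .
\]
On $C_c^\infty(D)^6$, the operator $\A^q$ is a Fourier multiplier bounded by $C(|\xi|/\sqrt n)^q$. Moreover,
\[
(1+|\xi|/\Lambda)^{q+1}\le\exp\big((q+1)\Lambda^{-1/2}|\xi|^{1/2}\big),\qquad (q+1)\Lambda^{-1/2}\to0.
\]
Summing over the $O(r^3)$ frequencies with the Cauchy--Schwarz inequality, we get $\|\A^qv\|\le Cr^3(\vartheta r)^q\|v\|$.

The right side of \eqref{eq:quant} is thus at most $\|v\|/2$ for large $r$. So the map $v\mapsto(\la\gamma v,u_j\ra)_{|k_j|<r}$ is injective on our space. Finally, let $\vartheta\to1$ and $\sum_l|Q_l|\to|D|$.
\end{proof}

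\section{Concluding remarks}
For every contrast and every topological type, we have shown that a generic homogeneous dielectric body has simple resonances and a complete system of quasinormal modes. Only the shape is varied, and the material remains isotropic and nonmagnetic. The static part of the volume integral operator, which is responsible for its lack of compactness, is also what allows boundary deformations to act on all polarizations.

Three limitations should be kept in mind. The argument does not tell whether a prescribed body, such as a given ellipsoid, is generic. The series are summed along the radii in $\mathcal R$, which may be sparse, and we make no claim of absolute convergence. Finally, for $m=\infty$ we prove simplicity, completeness and the counting bound, whereas the expansions of Theorem \ref{thm:exp} are proved only for finite $m$.

\appendix
\section{Regularity and polynomial estimates}\label{app:A}
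Let $D$ be smooth, let $\gamma=\gamma_D$, and let $\|\cdot\|_j$ be the norm of $H^j(D)\oplus H^j(\R^3\setminus\overline D)$. We use the classical regularity theorem for scalar transmission problems in the following form; see \cite[Theorem 4.20]{McL} for the estimate near $\partial D$. Suppose that $\sigma$ is a positive constant on $D$ and on its complement, that $\nabla\varphi\in L^2(\R^3)$, and that $\ddiv(\sigma\nabla\varphi-f)=0$ in $\R^3$. Then
\begin{equation}\label{eq:scalar}
\|\nabla\varphi\|_j\le C_j\|f\|_j,\qquad j\ge0.
\end{equation}

\begin{lemma}\label{lem:reg}
If $w\in L^2(\R^3)^6$ and $\ddiv(\gamma w+f)=0$, then
\[
\|w\|_{j+1}\le C_j\big(\|w\|_0+\|\M w\|_j+\|f\|_{j+1}\big).
\]
Consequently, $\|R_\gamma(k)f\|_j\le C_j\kappa^{j+1}\|f\|_j$ for nonreal $k$.
\end{lemma}

\begin{proof}
The field $w_0=(I-P)w$ satisfies $-\Delta w_0=\curl\curl w$. Each component of the right side is the divergence of a field built from components of $\M w$. So \eqref{eq:scalar} with $\sigma=1$ gives $\|\nabla w_0\|_j\le C\|\M w\|_j$. Next, $\ddiv(\gamma Pw+\gamma w_0+f)=0$, and \eqref{eq:scalar} bounds $\|Pw\|_{j+1}$. This proves the first estimate.

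For $w=R_\gamma f$ we have $\M w=k(\gamma w+f)$. The second estimate follows from the first and \eqref{eq:R} by induction on $j$.
\end{proof}

\begin{lemma}\label{lem:markov}
Fix $j$. For large $r$ and $|k|\le8r$, the Taylor polynomial $\pi_a$ of $\HH a$ at $0$ of degree $\lceil r^2\rceil$ satisfies
\begin{equation}\label{eq:taylor}
\|\HH a-\pi_a\|_{C^j(\overline\Omega)}\le e^{-r^2}\|a\|.
\end{equation}
Moreover, on the $r^{-4}$-neighborhood $D_r$ of $D$,
\[
\|\HH a\|_{C^j(D_r)}\le C_jr^{4j+6}\big(\|\HH a\|_{L^2(D)}+e^{-r^2}\|a\|\big).
\]
\end{lemma}

\begin{proof}
The corresponding tail of the series for $e^{ikx\cdot\omega}$ has $C^j(\overline\Omega)$-norm at most $C_jr^j(C/r)^{r^2-j}$. This gives \eqref{eq:taylor}.

Every point of $\overline D$ lies in a closed cube of fixed size contained in $\overline D$. Let $\pi$ be a polynomial of degree $d\ge1$. The one-dimensional inequalities of Markov and Nikolskii \cite{DL}, applied in these cubes, give
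\[
\|\nabla\pi\|_{L^\infty(D)}\le Cd^2\|\pi\|_{L^\infty(D)},\qquad \|\pi\|_{L^\infty(D)}\le Cd^3\|\pi\|_{L^2(D)}.
\]
Iterating the first inequality in Taylor's formula shows that $|\pi|\le C\|\pi\|_{L^\infty(D)}$ within distance $O(d^{-2})$ of $D$. Apply these facts to $\pi_a$ and its derivatives, and use \eqref{eq:taylor}.
\end{proof}

\section{A rough resolvent estimate for general media}\label{app:B}
For $\im k\ge0$, the kernel of $K^k$ is bounded by that of $K^0$. Apply interior elliptic estimates to the equations
\[
-\Delta K^kf=f+k^2K^kf,\qquad -\Delta(K^k-K^0)f=k^2K^kf.
\]
They give
\begin{equation}\label{eq:smooth}
\|T(k)-T(0)\|_{L^2(\Omega)\to H^1(\Omega)}\le C(1+|k|)^4,\qquad \im k\ge0.
\end{equation}
The same bound holds for $T^-(k)-T(0)$ when $\im k\le0$. Together with \eqref{eq:jump}, this shows that $T(k)-T(0)$ is compact for all $k$, with norm at most $Ce^{C|k|}$.

\begin{lemma}\label{lem:rough}
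Let $\gamma$ be a medium, and let $r$ be large in terms of $\Omega$ and of the upper and lower bounds of $\gamma$. Then there is $\varrho\in[r,2r]$ such that $\G_\gamma$ is holomorphic and $\|\G_\gamma(k)\|\le\exp(r^{17})$ for $\big||k|-\varrho\big|\le r^{-17}$.
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the orthogonal projection of $L^2(\Omega)^6$ onto the polynomial fields of degree at most $r^5$. Its rank is $O(r^{15})$. Jackson's inequality \cite{DL}, applied after extension to a cube, gives $\|(I-\mathbb P)v\|\le Cr^{-5}\|v\|_{H^1(\Omega)}$.

Write $T_1=T(k)-T(0)$. By \eqref{eq:smooth}, \eqref{eq:jump} and \eqref{eq:taylor}, we have $\|(I-\mathbb P)T_1\|\le C/r$ for $|k|\le8r$. Hence $A=I-T(0)V-(I-\mathbb P)T_1V$ has a uniformly bounded inverse on this disc, and
\[
I-TV=(I-\mathbb PT_1VA^{-1})A.
\]
Let $d(k)=\det(I-\mathbb PT_1VA^{-1}\mathbb P)$. This function is holomorphic and $d(0)=1$. By Cramer's rule,
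\[
|d(k)|+\|d(k)\G_\gamma(k)\|\le\exp(Cr^{16}),\qquad |k|\le8r.
\]
By Jensen's formula, $d$ has $O(r^{16})$ zeros in $|k|<4r$. So some $\varrho\in[r,2r]$ is at distance at least $2r^{-17}$ from all their moduli.

Let $B$ be the Blaschke product of these zeros for the disc $|k|<4r$. The quotient $d/B$ has no zeros in this disc, is bounded by $\exp(Cr^{16})$, and has modulus at least $1$ at $0$. Harnack's inequality gives $\log|d/B|\ge-Cr^{16}$ for $|k|\le3r$. On our annulus, each Blaschke factor has modulus at least $cr^{-18}$. Thus $\log|d|\ge-Cr^{16}\log r$ there, which proves the lemma.
\end{proof}

\section{The calculation for a flat interface}\label{app:C}
We use the notation of the proof of Proposition \ref{prop:bump}, and we allow $n=1$.

\begin{lemma}\label{lem:flat}
On fields $u^0=(e,d/\epsilon)$, consider the bilinear form
\[
\int\big(s_0W_1[\phi_0]+W_2[\psi]\big)u^0\cdot v^0-\int\epsilon\nabla\varphi_u\cdot\nabla\varphi_v .
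\]
It is diagonal in the coordinates $(e,d/\sqrt n)$. Its diagonal is given by \eqref{eq:t}, with $c_0,c_1,c_2>0$ and
\[
\alpha_1=\frac{2p+1}{2p+2},\qquad \alpha_2=\frac{2p+3}{2p+4}.
\]
\end{lemma}

\begin{proof}
The form is real and symmetric, so we may take $u^0=v^0$ real. Let $h_0$ and $h$ be the traces of $\phi_0$ and $\psi$ on $y_3=0$, and let $\partial_e=e_1\partial_1+e_2\partial_2$. Tangential derivatives integrate to zero, so \eqref{eq:W12} gives
\begin{equation}\label{eq:c1}
\int W_1[\phi_0]u^0\cdot u^0=\int\epsilon\,\partial_3\phi_0\Big(|e|^2-\frac{d^2}{\epsilon^2}\Big)=\tau\Big(|e|^2+\frac{d^2}n\Big)\int_{\R^2}h_0 .
\end{equation}
For smooth $\eta$ we have
\[
W_1[\psi]u^0\cdot\nabla\eta=\epsilon\big(\partial_3(\psi\,\partial_e\eta)-\partial_e(\psi\,\partial_3\eta)\big)-d\,\nabla\psi\cdot\nabla\eta .
\]
Put $w=\varphi_u+d\psi/\epsilon$, and take gradients separately in the two half-spaces. Then \eqref{eq:flat} becomes
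\begin{equation}\label{eq:w}
\int\epsilon\nabla w\cdot\nabla\eta=-\tau\int_{\R^2}\eta\,\partial_eh .
\end{equation}
So $w$ is harmonic in each half-space. With the unitary Fourier transform on $\R^2$, its traces $w_\pm$ from $\pm y_3>0$ satisfy
\[
\hat w_+-\hat w_-=B:=\frac{\tau d}n\hat h,\qquad
\frac{\hat w_++n\hat w_-}{n+1}=A:=-\frac{i\tau\,(e\cdot\xi)\,\hat h}{(n+1)|\xi|}.
\]
It follows that
\[
\int\epsilon|\nabla w|^2=\int|\xi|\big(|\hat w_+|^2+n|\hat w_-|^2\big)d\xi=\int|\xi|\Big((n+1)|A|^2+\frac n{n+1}|B|^2\Big)d\xi .
\]
The Fourier transform of the trace of $\varphi_u$ is $A$ plus a constant multiple of $\hat h$, and $\int h\,\partial_eh=0$. Taking $\eta=\varphi_u$ in \eqref{eq:w} therefore gives
\[
\int\epsilon\nabla w\cdot\nabla\varphi_u=(n+1)\int|\xi||A|^2\,d\xi.
\]
Since $W_2[\psi]u^0\cdot u^0=\epsilon|\nabla w-\nabla\varphi_u|^2$, we conclude that
\begin{equation}\label{eq:c2}
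\int W_2[\psi]u^0\cdot u^0-\int\epsilon|\nabla\varphi_u|^2=\frac{\tau^2}{n+1}\int|\hat h|^2\Big(|\xi|\frac{d^2}n-\frac{(e\cdot\xi)^2}{|\xi|}\Big)d\xi .
\end{equation}
Finally, $|\hat h|^2=(s_1^2\xi_1^{2p}+s_2^2\xi_2^{2p+2})|\hat h_0|^2$, and $\hat h_0$ is radial. The term containing $\xi_1\xi_2$ integrates to zero. For the other terms we use
\[
\int_0^{2\pi}\cos^{2l+2}\vartheta\,d\vartheta=\frac{2l+1}{2l+2}\int_0^{2\pi}\cos^{2l}\vartheta\,d\vartheta,\qquad l=p,\ p+1 .
\]
Then \eqref{eq:c1} and \eqref{eq:c2} give \eqref{eq:t}.
\end{proof}

\end{document}
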